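\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\cC{\mathscr{C}}
\def\cE{\mathscr{E}}
\def\cF{\mathscr{F}}
\def\cH{\mathscr{H}}
\def\cI{\mathscr{I}}
\def\cL{\mathscr{L}}
\def\cO{\mathscr{O}}
\def\cR{\mathscr{R}}
\def\cS{\mathscr{S}}
\def\cT{\mathscr{T}}
\def\cU{\mathscr{U}}
\def\BQ{\overline{Q}}
\def\BW{\overline{W}}
\def\bw#1#2{{\textstyle\bigwedge\nolimits^{\!#1}}{#2}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\CGr}{\mathsf{CGr}}
\DeclareMathOperator{\Fl}{\mathsf{Fl}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

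\begin{document}

\title{Gushel--Mukai sixfolds and the Cayley trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Debarre and Kuznetsov on the stable
rationality and the integral cohomology of the Gushel--Mukai sixfold dual to a
K3 surface. We apply the Cayley trick to the two projections of a single
hypersurface. The centers of the blow ups in their construction no longer need
to be described, and the Hilbert square of the surface drops out of both the
hypotheses and the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_5$ be a complex vector space of dimension 5 and let
\[
\CGr(2,V_5)\subset\P(\C\oplus\bw2V_5)
\]
be the cone over the Grassmannian $\Gr(2,V_5)$. By a Gushel--Mukai (GM) variety,
we mean a smooth intersection, of the expected dimension, of this cone with a
linear space and a quadric (\cite[Definition~2.1]{DK1}). Two cases occur below.
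GM surfaces are K3 surfaces of degree~10, and GM sixfolds are double covers of
$\Gr(2,V_5)$ branched along a quadric section.

Projective duality of quadrics attaches a GM sixfold $X$ to a general GM
surface~$Y$. The main theorem of Debarre and Kuznetsov in \cite{DK3}
(Theorem~4.4 there) makes three assertions about this pair. First, a blow up of
a $(\P^3\times\P^1)$-bundle over $X$ is also obtained by two blow ups from
$B\times\P(V_5)$, where $B$ is a smooth quadric of dimension~6. Second,
$H^\bullet(X,\Z)$ embeds into a sum of Tate twists of $\Z$, of $H^\bullet(Y,\Z)$,
and of the cohomology of a divisor $\Hilb^2_{Q'}(Y)$ in the Hilbert square of
$Y$. Third, $H^\bullet(X,\Z)$ is therefore torsion-free.

The third assertion, taken alone, was later deduced in
\cite[Proposition~3.4]{DK2} from Cornalba's Lefschetz theorem for cyclic covers
(\cite{C}). That remains the quickest way to torsion-freeness, but it gives
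neither the blow ups nor the relation with $Y$. Related comparisons have been
obtained with heavier tools: double EPW sextics for periods and rational
motives (\cite{DK2,BL}), and homological projective duality for derived
categories (\cite{KP}). For the whole theorem, we know of no proof other than
the original one.

We give here a simpler proof of all three assertions, and strengthen the second:
$H^\bullet(X,\Z)$ is a direct summand of a sum of Tate twists of $\Z$ and
$H^\bullet(Y,\Z)$ only (Theorem~\ref{theorem:main}).

The blow ups in \cite{DK3} come from the degeneracy loci of a pairing $\varphi$
between vector bundles of ranks 3 and 4 on $B\times\P(V_5)$. Most of the work
there goes into these loci: the small one is shown to be a $\P^1$-bundle over
$\Hilb^2_{Q'}(Y)$, the large one is resolved, and its transform under the first
blow up is identified with an iterated blow up. Our idea is to use only the
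projectivized left and right kernels of $\varphi$. One is a $\P^3$-bundle over
the blow up of a quadric along $Y$, and the other is the
$(\P^3\times\P^1)$-bundle over $X$. The Cayley trick turns both into the same
hypersurface, namely $\{\varphi=0\}$, and this carries smoothness and cohomology
from the first to the second. The diagram of blow ups then follows formally.
In particular, the smoothness of $X$, which is derived in \cite{DK3} from the
classification of GM varieties by Lagrangian data, needs no separate proof.

The tools are not new. The quadric $B$, the map $\varphi$, and both kernels
appear in \cite{DK3}. We reprove the elementary facts about them that we need,
and the last two paragraphs of the proof of Theorem~\ref{theorem:main} follow
\cite[Lemmas~3.2 and~3.4]{DK3}. The Cayley trick is classical; see
\cite[Section~3.1]{J} for the self-intersection computation,
\cite[Section~2]{JL} for the link with blow ups, and \cite{BFM} for its use on
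hyperplane sections of Grassmannians. Jiang and Leung (\cite{JL}) compare the
derived categories of the two kernels of a pairing by means of the same
hypersurface. Jiang (\cite{J}) gives an exact formula for their Chow motives,
under dimension conditions on the degeneracy loci. The weaker statement that we
need is much easier, and we prove it directly.

Section~\ref{section:dual} introduces $X$, $Y$, and $B$ and writes down equations
for the varieties built from them. Section~\ref{section:pairings}, which is
independent of it, compares the two kernels of a pairing. In
Section~\ref{section:sixfolds}, we combine the two to prove the theorem, and we
recover the integral cohomology and the Hodge numbers of all GM sixfolds.

\section{A GM surface and its dual sixfold}\label{section:dual}

We work over $\C$. Intersections, preimages, and zero loci are
scheme-theoretic. The projectivization $\P(\cE)$ of a vector bundle
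parameterizes lines in its fibers, and a $\P^k$-bundle is the projectivization
of a vector bundle of rank $k+1$.

\subsection{The surface}

Let $W'\subset\bw2V_5^\vee$ be a 7-dimensional space of skew forms on $V_5$ and
let $Q'\subset\P(W')$ be the quadric defined by a quadratic form $q$. We assume
throughout that
\begin{equation}\label{eq:assumptions}
\begin{aligned}
&\bullet\ \text{$M':=\Gr(2,V_5^\vee)\cap\P(W')$ is smooth of dimension 3;}\\
&\bullet\ \text{$q$ is non-degenerate;}\\
&\bullet\ \text{$Y:=M'\cap Q'$ is smooth of dimension 2.}
\end{aligned}
\end{equation}
By Bertini's theorem, this holds for general $W'$ and $q$. The surface $Y$ is a
K3 surface (\cite[Section~2.3]{DK1}).

Two more assumptions are made in \cite{DK3}. One is that $Y$ contains no lines
and no conics; we will use it only to describe the center of one blow up. The
other is that the scheme $\Hilb^2_{Q'}(Y)$ of length-2 subschemes of $Y$ spanning
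a line in $Q'$ is a smooth ample divisor in $\Hilb^2(Y)$; we will not use it.

\begin{lemm}\label{lemma:y}
The subscheme of $Q'\times\P(V_5)$ of pairs $(\eta,v)$ such that $\eta(v,-)=0$
is isomorphic over $Q'$ to $\Bl_Y(Q')$.
\end{lemm}

\begin{proof}
Locally on $Q'$, we may view $\eta$ as a nowhere vanishing skew form on
$V_5\otimes\cO$. Splitting off a rank-2 subbundle on which it is non-degenerate,
we find a frame $x_1,\dots,x_5$ of $V_5^\vee\otimes\cO$ and functions
$a_1,a_2,a_3$ such that
\[
\eta=a_1\,x_2\wedge x_3+a_2\,x_3\wedge x_1+a_3\,x_1\wedge x_2+x_4\wedge x_5 .
\]
The Pl\"ucker equations $\eta\wedge\eta=0$, which define $Y$ in $Q'$, become
$a_1=a_2=a_3=0$. In the coordinates $v_i=x_i(v)$, the equation $\eta(v,-)=0$
becomes
\[
v_4=v_5=0,\qquad a_iv_j=a_jv_i\quad(1\le i<j\le3).
\]
Since $Y$ is smooth of codimension 3 in $Q'$, these are the equations of the blow
up. The local isomorphisms agree over $Q'\smallsetminus Y$, so they glue.
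\end{proof}

\subsection{The sixfold}

A bivector $\omega\in\bw2V_5$ restricts to a linear form
$\bar\omega\in W'^\vee$. Let $q^\vee$ be the quadratic form on $W'^\vee$ inverse
to $q$. The \emph{generalized dual} of $Y$ (\cite[Section~2.2]{DK3}) is
\begin{equation}\label{eq:x}
X:=\{[t:\omega]\in\CGr(2,V_5)\mid t^2=q^\vee(\bar\omega)\}.
\end{equation}
It misses the vertex $[1:0]$ of the cone, and forgetting $t$ makes it the double
cover of $\Gr(2,V_5)$ branched along the intersection with the projective dual
of $Q'$. Let $\cU$ be the tautological subbundle on $\Gr(2,V_5)$ and let $\cU_X$
be its pullback to $X$.

Endow $\BW:=\C\oplus W'^\vee$ with the non-degenerate quadratic form
$(t,\ell)\mapsto t^2-q^\vee(\ell)$ and let $\BQ\subset\P(\BW)$ be the
corresponding 6-dimensional quadric.

\begin{lemm}\label{lemma:morphism}
The formula $[t:\omega]\mapsto[t:\bar\omega]$ defines a morphism $X\to\BQ$.
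\end{lemm}

\begin{proof}
Let $\omega$ be the Pl\"ucker vector of a 2-dimensional subspace $U\subset V_5$.
It suffices to show $\bar\omega\ne0$. Otherwise, the 9-dimensional space
$\omega^\perp\subset\bw2V_5^\vee$ contains $W'$. It also contains the
3-dimensional space $\bw2(U^\perp)$, so $W'$ contains a non-zero form
$\eta=\alpha\wedge\beta$ with $\alpha,\beta\in U^\perp$. The affine tangent space
$\alpha\wedge V_5^\vee+\beta\wedge V_5^\vee$ to $\Gr(2,V_5^\vee)$ at $\eta$ lies
in $\omega^\perp$ as well. The intersection $M'$ is thus not transverse at
$\eta$, contrary to~\eqref{eq:assumptions}.
\end{proof}

\subsection{Isotropic subspaces}

Let $B$ be one of the two families of 4-dimensional isotropic subspaces of $\BW$
and let $\cT\subset\BW\otimes\cO_B$ be its tautological bundle. It is classical
(see \cite{O}) that $B$ is a smooth 6-dimensional quadric and that
$\P_B(\cT)\to\BQ$ is the projectivization of a vector bundle $\cS$ of rank~4, the
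spinor bundle. We write $\cS_X$ for the pullback of $\cS$ to $X$.

As the vector $(1,0)\in\BW$ is not isotropic, $\cT$ projects isomorphically onto
a subbundle of $W'^\vee\otimes\cO_B$. Let
\[
\cR\subset W'\otimes\cO_B
\]
be the annihilator of this subbundle. It has rank 3, and $\cT$ is the graph of a
linear form $\tau$ on $\cR^\perp\subset W'^\vee\otimes\cO_B$.

\begin{lemm}\label{lemma:b}
{\rm(a)} The map $\P_B(\cR)\to\P(W')$ is a $\P^3$-bundle over $Q'$.

{\rm(b)} The map $\P(\cS_X)\to B\times\Gr(2,V_5)$ is an isomorphism onto the
subscheme of pairs $(b,\omega)$ such that $\omega$ vanishes on $\cR_b$.
\end{lemm}

\begin{proof}
(a) Identify $W'$ with $W'^\vee$ by means of $q$, so that $Q'$ becomes the
hyperplane section $\{t=0\}$ of $\BQ$. A vector $\eta\in W'$ is in $\cR_b$ exactly
when $(0,\eta)$ is orthogonal to $\cT_b$. Since $\cT_b$ is its own orthogonal,
$\cR_b=\cT_b\cap\{t=0\}$. Hence $\P_B(\cR)$ is the restriction to $Q'$ of the
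$\P^3$-bundle $\P_B(\cT)\to\BQ$.

(b) Let $\CGr^\circ$ be the cone minus its vertex; it is the total space of a line
bundle over $\Gr(2,V_5)$. By definition, $\P(\cS_X)$ is cut out in
$B\times\CGr^\circ$ by the conditions $t^2=q^\vee(\bar\omega)$ and
$(t,\bar\omega)\in\cT_b$. The first follows from the second because $\cT$ is
isotropic. The second says that $\omega$ vanishes on $\cR_b$ and that
$t=\tau(\bar\omega)$. Eliminating $t$ gives the result.
\end{proof}

\section{Pairings of vector bundles}\label{section:pairings}

We regard $H^\bullet(-,\Z)$ as a graded integral Hodge structure, possibly with
torsion. Its Tate twists are the $H^{\bullet-2k}(-,\Z)(-k)$ for $k\in\Z$, and all
sums are finite and direct. We use the following standard facts about smooth
projective varieties (see \cite[Section~7.3]{V} for the first three).
\begin{itemize}
\item The cohomology of a $\P^k$-bundle over $S$ is a sum of $k+1$ Tate twists of
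$H^\bullet(S,\Z)$.
\item The cohomology of the blow up of $S$ along a smooth center $Z$ is the sum of
$H^\bullet(S,\Z)$ and of Tate twists of $H^\bullet(Z,\Z)$.
\item A birational morphism $g$ satisfies $g_*g^*=\mathrm{id}$.
\item For a closed embedding $j$, the map $j^*j_*$ is the multiplication by the
top Chern class of the normal bundle.
\end{itemize}

\subsection{The Cayley trick}

Let $S$ be a smooth connected projective variety and let $\cE$ be a vector bundle
of rank $r\ge2$ on $S$. A section $s$ of $\cE^\vee$ can also be seen as a section
$\tilde s$ of $\cO(1)$ on $\P_S(\cE)$. Let $Z\subset S$ and
$\cH\subset\P_S(\cE)$ be the zero loci of $s$ and $\tilde s$. The projection
$\cH\to S$ is a $\P^{r-2}$-bundle over $S\smallsetminus Z$ and a
$\P^{r-1}$-bundle over $Z$. We call a section \emph{transverse} if it is
transverse to the zero section, that is, if its zero locus is smooth of the
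expected codimension at each of its points.

\begin{lemm}\label{lemma:cayley}
The section $s$ is transverse if and only if $\tilde s$ is. In that case,

{\rm(a)} $H^\bullet(Z,\Z)$ is a direct summand of a Tate twist of
$H^\bullet(\cH,\Z)$;

{\rm(b)} $H^\bullet(\cH,\Z)$ is a direct summand of a sum of Tate twists of
$H^\bullet(S,\Z)$ and $H^\bullet(Z,\Z)$.
\end{lemm}

\begin{proof}
In a local trivialization of $\cE$ with fiber coordinates $x_1,\dots,x_r$, we
have
\[
\tilde s=\sum x_is_i\qquad\text{and}\qquad
d\tilde s=\sum s_i\,dx_i+\sum x_i\,ds_i .
\]
Both vanish at a point $(z,x)$ with $x\ne0$ exactly when $z\in Z$ and $x$ is a
linear relation between the $ds_i(z)$. This proves the first assertion. Assume
now that both sections are transverse.

(a) Consider the projection $\pi\colon\P_Z(\cE|_Z)\to Z$ and the embedding
$j\colon\P_Z(\cE|_Z)\hookrightarrow\cH$. The normal bundle $N$ of $j$ has rank
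$r-1$, and the inclusions $\P_Z(\cE|_Z)\subset\cH\subset\P_S(\cE)$ give an exact
sequence
\[
0\to N\to\pi^*N_{Z/S}\to\cO(1)\to0 .
\]
On a fiber of $\pi$ with hyperplane class $h$, the middle term is trivial, so
$c(N)$ restricts to $(1+h)^{-1}$. Therefore $\pi_*c_{r-1}(N)=(-1)^{r-1}$, and the
projection formula gives
\[
(\pi_*j^*)\circ(j_*\pi^*)=(-1)^{r-1}\,\mathrm{id}.
\]

(b) On $\Bl_Z(S)$, the pullback of $s\colon\cE\to\cO$ is a surjection onto the
invertible ideal of the exceptional divisor. Its kernel $\cE'$ is thus a
subbundle of rank $r-1$, and we obtain a morphism
\[
g\colon\P_{\Bl_Z(S)}(\cE')\to\cH
\]
which is an isomorphism over $S\smallsetminus Z$. The smooth variety $\cH$ is
connected, as its fibers over $S$ are projective spaces, so $g$ is birational.
Hence $H^\bullet(\cH,\Z)$ is a direct summand of the cohomology of a
$\P^{r-2}$-bundle over $\Bl_Z(S)$, which has the required form.
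\end{proof}

\subsection{The two kernels of a pairing}\label{subsection:kernels}

Let $T$ be a smooth connected projective variety of dimension $n$. Let $\cR$ and
$\cF$ be any vector bundles on $T$ of ranks 3 and 4, and let
$\varphi\colon\cR\to\cF^\vee$ be a morphism, which we also view as a pairing
between $\cR$ and $\cF$. Its left and right kernels define subschemes
\[
Z_-\subset\P_T(\cR)\qquad\text{and}\qquad Z_+\subset\P_T(\cF),
\]
the zero loci of the sections $s_-$ of $\cF^\vee\otimes\cO_{\P(\cR)}(1)$ and $s_+$
of $\cR^\vee\otimes\cO_{\P(\cF)}(1)$ induced by $\varphi$. Their expected
dimensions are $n-2$ and $n$. Let $D_k(\varphi)\subset T$ be the locus where
$\varphi$ has corank at least~$k$, defined by the minors of size $4-k$.

Part (c) of the next proposition is a variant of \cite[Lemma~2.1]{K}.

\begin{prop}\label{prop:kernels}
Assume that $Z_-$ is smooth of pure dimension $n-2$.

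{\rm(a)} The scheme $Z_+$ is smooth and irreducible of dimension $n$.

{\rm(b)} Its integral cohomology is a direct summand of a sum of Tate twists of
$H^\bullet(T,\Z)$ and $H^\bullet(Z_-,\Z)$.

{\rm(c)} The projection $f\colon Z_+\to T$ is the blow up of $D_1(\varphi)$.

{\rm(d)} If $\varphi$ vanishes nowhere, $f^{-1}(D_2(\varphi))$ is a $\P^2$-bundle
over $D_2(\varphi)$.
\end{prop}

\begin{proof}
The Cayley trick turns $s_-$ and $s_+$ into one and the same section, namely
$\varphi$ seen as a section of $\cO(1,1)$ on $\P_T(\cR)\times_T\P_T(\cF)$. Let
$\cH$ be its zero locus:
\begin{equation}\label{eq:h}
\vcenter{\xymatrix@R=3ex{
&&\cH\ar[dl]\ar[dr]\\
Z_-\ \ar@{^{(}->}[r]&\P_T(\cR)&&\P_T(\cF)&\ Z_+.\ar@{_{(}->}[l]
}}
\end{equation}

(a) By assumption, $s_-$ is transverse. By Lemma~\ref{lemma:cayley}, so is
$\tilde s_-=\tilde s_+$, and then so is $s_+$. Thus $Z_+$ is smooth of
dimension $n$. It is connected because the fibers of $f$ are non-empty projective
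spaces.

(b) Apply Lemma~\ref{lemma:cayley}(a) to the right side of \eqref{eq:h},
Lemma~\ref{lemma:cayley}(b) to the left side, and the projective bundle formula
to $\P_T(\cR)$.

(c) Let $\cC$ be the cokernel of $\varphi$, so that $Z_+=\Proj_T\Sym\cC$. Let
$\cI$ be the ideal of $D_1(\varphi)$. It is non-zero, because $D_1(\varphi)$ is,
as a set, the image of $Z_-$. Wedge product with $\bw3\varphi$ is a map from
$\cF^\vee$ to the line bundle $\cL:=\det\cF^\vee\otimes\det\cR^\vee$ which kills
$\varphi(\cR)$ and has image $\cI\otimes\cL$. It induces a surjection
\[
\Sym\cC\twoheadrightarrow\bigoplus_{k\ge0}\cI^k\otimes\cL^k,
\]
hence a closed embedding $\Bl_{D_1(\varphi)}(T)\hookrightarrow Z_+$ over $T$. Both
schemes have dimension $n$ and $Z_+$ is integral by (a), so they are equal.

(d) Locally on $T$, row and column operations bring $\varphi$ to the form
$\left(\begin{smallmatrix}1&0\\0&\psi\end{smallmatrix}\right)$, where $\psi$ is a
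$3\times2$ matrix. The entries of $\psi$ generate the ideal of $D_2(\varphi)$, so
the restriction of $\cC$ to $D_2(\varphi)$ is locally free of rank 3. The claim
follows, since $\Proj\Sym$ commutes with base change.
\end{proof}

\section{Application to GM sixfolds}\label{section:sixfolds}

We return to the notation of Section~\ref{section:dual}. Let
$\cF\subset\bw2V_5\otimes\cO_{\P(V_5)}$ be the rank-4 subbundle with fiber
$v\wedge V_5$ at $v$; its dual is $\Omega_{\P(V_5)}(2)$. On the 10-dimensional
variety $T:=B\times\P(V_5)$, the duality between $\bw2V_5^\vee$ and $\bw2V_5$
restricts to a pairing
\[
\varphi\colon\cR\longrightarrow\cF^\vee=\Omega_{\P(V_5)}(2).
\]
This is the map $\varphi$ of \cite{DK3}. As in that paper, we write the ideal of
the preimage of $D_1(\varphi)$ in $\Bl_{D_2(\varphi)}(T)$ as $\cI'\cdot\cI_E^m$,
where $E$ is the exceptional divisor and $m$ is as large as possible, and we call
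$D_1'(\varphi)$ the subscheme defined by $\cI'$. The value of $m$ will play no
role.

The following statement contains \cite[Theorem~4.4]{DK3}.

\begin{theo}\label{theorem:main}
Let $Y$ be a GM surface satisfying \eqref{eq:assumptions} and let $X$ be its
generalized dual \eqref{eq:x}.

{\rm(a)} The scheme $X$ is a smooth GM sixfold, and $H^\bullet(X,\Z)$ is a direct
summand of a sum of Tate twists of $\Z$ and $H^\bullet(Y,\Z)$. Consequently,
$H^\bullet(X,\Z)$ has no torsion.

{\rm(b)} Suppose that $Y$ contains no lines and no conics. Then we have morphisms
\[
\xymatrix@C=3em@R=4ex{
\Bl_{D'_1(\varphi)}(\Bl_{D_2(\varphi)}(B\times\P(V_5)))\ar[d]_-{\sigma}\ar[r]
&\Bl_{D_2(\varphi)}(B\times\P(V_5))\ar[d]\\
\P(\cS_X)\times_X\P_X(\cU_X)\ar[d]_-{p}&B\times\P(V_5)\\
X
}
\]
where $p$ is a $(\P^3\times\P^1)$-fibration, $\sigma$ is the blow up of a
$\P^2$-bundle over $D_2(\varphi)$, and the unlabeled arrows are the blow up maps.
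\end{theo}

\begin{proof}
We first identify the two kernels of $\varphi$. The subscheme $Z_-$ of
$\P_T(\cR)=\P_B(\cR)\times\P(V_5)$ consists of the triples $(b,\eta,v)$ with
$\eta(v,-)=0$. By Lemma~\ref{lemma:y},
\begin{equation}\label{eq:minus}
Z_-\simeq\P_B(\cR)\times_{Q'}\Bl_Y(Q').
\end{equation}
By Lemma~\ref{lemma:b}(a), this is a $\P^3$-bundle over $\Bl_Y(Q')$. It is
therefore smooth of dimension~8, and Proposition~\ref{prop:kernels} applies.

On the other side, $\P_{\P(V_5)}(\cF)=\Fl(1,2;V_5)=\P_{\Gr(2,V_5)}(\cU)$. The
subscheme $Z_+$ of $\P_T(\cF)=B\times\Fl(1,2;V_5)$ consists of the triples
$(b,v,U)$ such that $\bw2U$ vanishes on $\cR_b$. By Lemma~\ref{lemma:b}(b),
\begin{equation}\label{eq:plus}
Z_+\simeq\P(\cS_X)\times_X\P_X(\cU_X).
\end{equation}
Its projection $p$ to $X$ is a Zariski locally trivial fibration with fiber
$\P^3\times\P^1$.

(a) By Proposition~\ref{prop:kernels}(a), $Z_+$ is smooth and irreducible of
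dimension 10, so $X$ is smooth and irreducible of dimension 6. By
\eqref{eq:plus} and Proposition~\ref{prop:kernels}(b), $H^\bullet(X,\Z)$ is a
direct summand of a sum of Tate twists of $H^\bullet(T,\Z)$ and
$H^\bullet(Z_-,\Z)$. By \eqref{eq:minus}, these two are sums of Tate twists of
the cohomology of $B$, $Q'$, and $Y$. The smooth quadrics $B$ and $Q'$ are paved
by affine spaces, so their cohomology is a sum of Tate twists of $\Z$. The last
claim holds because the cohomology of a K3 surface is torsion-free.

(b) Suppose that $\varphi$ vanishes at a point $(b,v)$. The plane
$\P(\cR_b)\subset Q'$ then lies in $\P(\bw2(v^\perp))$, in which
$\Gr(2,v^\perp)$ is a quadric hypersurface. The intersection of the plane with
this quadric is contained in $Y$ and contains a line or a conic, which is
excluded. So $\varphi$ vanishes nowhere. By Proposition~\ref{prop:kernels}(c)
and~(d), $f\colon Z_+\to T$ is the blow up of $D_1(\varphi)$ and
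$f^{-1}(D_2(\varphi))$ is a $\P^2$-bundle over $D_2(\varphi)$.

Blowing up one ideal and then the inverse image of another is the same as blowing
up their product (\cite[Tag 085Y]{St}), so the order is irrelevant. Nor does a
blow up change when its ideal is multiplied by an invertible ideal. Hence
\[
\Bl_{f^{-1}(D_2(\varphi))}(Z_+)\simeq
\Bl_{D_1'(\varphi)}(\Bl_{D_2(\varphi)}(T)),
\]
which together with \eqref{eq:plus} defines $\sigma$.
\end{proof}

The hypersurface $\cH$ also gives back the Hodge numbers found in
\cite[Corollary~4.5]{DK3}.

\begin{coro}
The integral cohomology of every GM sixfold is torsion-free. It vanishes in odd
degrees and has ranks $1,1,2,24,2,1,1$ in degrees $0,2,\dots,12$. The only
non-zero Hodge numbers $h^{i,j}$ with $i\ne j$ are $h^{4,2}=h^{2,4}=1$.
\end{coro}

\begin{proof}
GM sixfolds are the fibers of a smooth projective family over a Zariski open
subset of the space of quadrics in $\P(\C\oplus\bw2V_5)$. This base is connected,
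so it is enough to treat one sixfold $X$ as in Theorem~\ref{theorem:main}, and
only the Hodge numbers remain to be found.

Let $e(-)\in\Z[x,y]$ be the Hodge--Deligne polynomial, and set $L:=xy$ and
$P_k:=e(\P^k)=1+L+\dots+L^k$. The two projections in \eqref{eq:h} give
\[
P_2^2\,e(T)+L^3e(Z_-)=e(\cH)=P_1P_3\,e(T)+L^2e(Z_+).
\]
Since $P_2^2-P_1P_3=L^2$, we get $e(Z_+)=e(T)+L\,e(Z_-)$. Now $e(T)=P_4\,e(B)$,
while \eqref{eq:plus}, \eqref{eq:minus}, and the equality
$P_3\,e(Q')=P_2\,e(B)$ from Lemma~\ref{lemma:b}(a) give
\[
e(Z_+)=P_1P_3\,e(X),\qquad e(Z_-)=P_2\,e(B)+LP_1P_3\,e(Y).
\]
As $P_4+LP_2=P_1P_3$, we conclude that $e(X)=e(B)+L^2e(Y)$. Substituting the Hodge
numbers of a 6-dimensional quadric and of a K3 surface finishes the proof.
\end{proof}

\end{document}
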